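\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\usepackage{theorem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A short proof of global well-posedness below the energy space for the defocusing, quintic Schr{\"o}dinger equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{Abstract:} We give a short proof of Dodson's theorem that the defocusing, quintic nonlinear Schr{\"o}dinger equation is globally well-posed in $H^{s}(\R)$, $s > \frac{8}{29}$, with polynomial growth of the norm. The proof works for $s > \frac{1}{4}$ and gives a smaller power of time. The main idea is to run the I-method with $I = (1 + \partial_{x})^{-1}$. The error terms can then be estimated pointwise, with no frequency decomposition.

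\section{Introduction}
This note concerns rough solutions of the $L^{2}$-critical problem
\begin{equation}\label{1.1}
\aligned
iu_{t} + u_{xx} &= F(u), \qquad F(u) = |u|^{4} u, \\
u(0,x) &= u_{0} \in H^{s}(\R).
\endaligned
\end{equation}

\noindent When $s > 0$, a local solution exists and continues for as long as its $H^{s}$ norm stays bounded \cite{CW}. For $s \geq 1$, solutions are global because they conserve the $L^{2}$ norm and the energy
\begin{equation}\label{1.2}
E(u) = \frac{1}{2} \int |u_{x}|^{2} dx + \frac{1}{6} \int |u|^{6} dx.
\end{equation}

\noindent The I-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT1}, \cite{CKSTT2} replaces $E(u)$ by the energy of a smoothed solution $Iu$. It gave global well-posedness for $s > \frac{2}{3}$ in \cite{CKSTT1}, $s > \frac{4}{9}$ in \cite{Tz}, and $s > \frac{1}{3}$ in \cite{DPST}. Dodson \cite{D1} reached $s > \frac{8}{29}$, with the bound $(1 + T)^{\frac{4s(1 - s)}{29s - 8}+}$ for the $H^{s}$ norm on $[0, T]$. We prove the following.

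\begin{theorem}\label{t1.1}
The problem $(\ref{1.1})$ is globally well-posed in $H^{s}(\R)$ for every $s > \frac{1}{4}$. If $\frac{1}{4} < s \leq 1$, then
\begin{equation}\label{1.3}
\sup_{t \in [0, T]} \| u(t) \|_{H^{s}(\R)} \leq C(s, \| u_{0} \|_{H^{s}}) (1 + T)^{\frac{s(1 - s)}{8s - 2}}.
\end{equation}
\end{theorem}

\noindent Since $\frac{1}{4} < \frac{8}{29}$ and $\frac{s(1 - s)}{8s - 2} = \frac{4s(1 - s)}{32s - 8}$, this contains the theorem of \cite{D1}. (The growth bound there is meant for $s \leq 1$, as its exponent is negative for $s > 1$.)\vspace{5mm}

\noindent Only the proof is new. The threshold $\frac{1}{4}$ already occurs in the Morawetz step of \cite{D1}, and we believe that the journal version of that paper attains it. Dodson \cite{D2} later proved scattering for all $L^{2}$ data, which gives $H^{s}$ bounds uniform in time. That stronger theorem requires concentration compactness and long time Strichartz estimates in $U^{2}$ spaces, and it is not used here.\vspace{5mm}

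\noindent We take $I = (1 + \partial_{x})^{-1}$, so that $v = Iu$ satisfies $u = v + v_{x}$. By the chain rule, $(1 + \partial_{x}) F(v)$ is exactly the first order Taylor approximation to $F(v + v_{x})$. The commutator $IF(u) - F(Iu)$ is therefore $I$ applied to an explicit remainder, at least quadratic in $v_{x}$. We have not seen this choice of $I$ elsewhere. It removes the Littlewood-Paley case analysis, the bilinear Strichartz estimate and the linear-nonlinear decomposition of \cite{D1}. We quote only the local theory and one linear Strichartz estimate.\vspace{5mm}

\noindent The other ideas are borrowed. The plan of combining almost conservation, an almost Morawetz estimate and H{\"o}lder's inequality in time follows \cite{CGT1}, \cite{DPST} and \cite{D1}. Our Morawetz identity is the bilinear virial identity of Planchon and Vega \cite{PV} with a forcing term; see also \cite{CGT2}. We apply it to a function and its translates, as Ifrim and Tataru do in \cite{IT}. The closest recent works are those of Su and Zhao \cite{SZ} and Wang \cite{W}, on the cubic equation in three and two dimensions. They too control a modified energy by bilinear interaction estimates, but they work with frequency localized pieces of the solution. Finally, we recover the $H^{s}$ norm by integrating over a frequency parameter, in the manner of Killip, Visan and Zhang \cite{KVZ}.\vspace{5mm}

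\noindent The operator $I$ and the remainder are studied in $\S 2$. The energy increment is bounded in $\S 3$ in terms of a Morawetz quantity, which is estimated in $\S 4$. The two bounds are combined in $\S 5$.

\section{Local Well-posedness and the I-operator}
\noindent We write $\| \cdot \|_{p}$ for the norm of $L^{p}(\R)$. The next two results are standard.

\begin{theorem}\label{t2.1}
Let $s > 0$ and $u_{0} \in H^{s}(\R)$. Then $(\ref{1.1})$ has a unique maximal solution $u \in C([0, T_{\ast}); H^{s}) \cap L^{6}_{loc}([0, T_{\ast}); L^{6})$. If $T_{\ast} < \infty$, then $\| u(t) \|_{H^{s}} \to \infty$ as $t \nearrow T_{\ast}$. For $T < T_{\ast}$, the solution depends continuously in $C([0, T]; H^{s})$ on the data, and any additional Sobolev regularity of $u_{0}$ persists on $[0, T]$. The $L^{2}$ norm is conserved, and so is the energy when $s \geq 1$.
\end{theorem}

\noindent \emph{Proof:} See \cite{CW} and \cite[Chapter 3]{Tao}. $\Box$

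\begin{theorem}\label{t2.2}
On any interval $J = [t_{0}, t_{1}]$,
\begin{equation}\label{2.1}
\| f \|_{L_{t}^{4} L_{x}^{\infty}(J \times \R)} \lesssim \| f(t_{0}) \|_{2} + \| i f_{t} + f_{xx} \|_{L_{t}^{1} L_{x}^{2}(J \times \R)}.
\end{equation}
\end{theorem}

\noindent \emph{Proof:} See \cite[Theorem 2.3]{Tao}. $\Box$\vspace{5mm}

\noindent By Theorem \ref{t2.1}, data lying in every $H^{k}$ give global solutions lying in every $C^{1}_{t} H^{k}_{x}$. We call these solutions smooth. Until the last step of the paper, $u$ is a smooth solution with $\| u_{0} \|_{2} \leq M$, so all of our computations are justified. Implicit constants may depend on $M$, but not on $T$.\vspace{5mm}

\noindent Let $I = (1 + \partial_{x})^{-1}$ be the Fourier multiplier with symbol $(1 + i\xi)^{-1}$. Then
\begin{equation}\label{2.2}
\| If \|_{2}^{2} + \| \partial_{x} If \|_{2}^{2} = \| f \|_{2}^{2},
\end{equation}

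\noindent and the same is true of the adjoint $I^{\ast} = (1 - \partial_{x})^{-1}$. Put
$$v = Iu, \qquad w = v_{x}, \qquad \rho = |v|^{2}, \qquad \text{so that } u = v + w.$$

\noindent On a fixed interval $[0, T]$, define
\begin{equation}\label{2.3}
\aligned
a(t) &= \| v(t) \|_{\infty}, & b(t) &= \| w(t) \|_{\infty}, \\
\epsilon &= \sup_{t \in [0, T]} \| w(t) \|_{2}, \qquad & \delta &= \epsilon^{2} \Big( 1 + \int_{0}^{T} a^{4} dt \Big).
\endaligned
\end{equation}

\noindent By $(\ref{2.2})$ and the fundamental theorem of calculus,
\begin{equation}\label{2.4}
\| v \|_{2} \leq M, \qquad a^{2} \leq \| v \|_{2} \| w \|_{2} \leq M \epsilon.
\end{equation}

\begin{lemma}\label{l2.3}
The function $v$ solves $iv_{t} + v_{xx} = F(v) + IR$, where
\begin{equation}\label{2.5}
R = W u + 2 \rho \rho_{x} w, \qquad W = 2 \rho |w|^{2} + (\rho_{x} + |w|^{2})^{2}.
\end{equation}
In particular,
\begin{equation}\label{2.6}
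0 \leq W \lesssim |v|^{2} |w|^{2} + |w|^{4}, \qquad \| R \|_{2} \lesssim \epsilon (a^{3} b + b^{4}).
\end{equation}
\end{lemma}

\noindent \emph{Proof:} Applying $I$ to $(\ref{1.1})$ gives the equation, with $R = F(u) - (1 + \partial_{x}) F(v)$. Since $|u|^{2} = \rho + \rho_{x} + |w|^{2}$,
$$F(u) = (\rho^{2} + 2 \rho \rho_{x} + W) u, \qquad (1 + \partial_{x}) F(v) = \rho^{2} u + 2 \rho \rho_{x} v.$$

\noindent Subtracting proves $(\ref{2.5})$. The inequality $|\rho_{x}| \leq 2 |v| |w|$ gives the bound on $W$, and also $|R| \lesssim |v|^{3} |w|^{2} + |w|^{5}$. Place one factor of $w$ in $L^{2}$ and the other factors in $L^{\infty}$. $\Box$

\begin{lemma}\label{l2.4}
There is a constant $0 < \epsilon_{\ast} \leq 1$ such that, if $\epsilon \leq \epsilon_{\ast}$,
\begin{equation}\label{2.7}
\int_{0}^{T} b^{4} dt \lesssim \epsilon^{2} \delta, \qquad \int_{0}^{T} \| R \|_{2} \, dt \lesssim \delta.
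\end{equation}
\end{lemma}

\noindent \emph{Proof:} Differentiate the equation for $v$. By $(\ref{2.2})$ and $(\ref{2.6})$,
$$\| iw_{t} + w_{xx} \|_{2} \leq \| \partial_{x} F(v) \|_{2} + \| R \|_{2} \lesssim \epsilon (a^{4} + b^{4}).$$

\noindent Let $A = \int_{0}^{T} a^{4} dt$ and $B = \int_{0}^{T} b^{4} dt$, both finite. Divide $[0, T]$ into at most $1 + A + B$ intervals $J$ with $\int_{J} (a^{4} + b^{4}) dt \leq 1$. On each of them, $(\ref{2.1})$ gives $\int_{J} b^{4} dt \lesssim \epsilon^{4}$. Thus $B \lesssim \epsilon^{4} (1 + A + B)$, and for small $\epsilon$ this implies $B \lesssim \epsilon^{4} (1 + A) = \epsilon^{2} \delta$. Then by $(\ref{2.6})$ and H{\"o}lder's inequality,
$$\int_{0}^{T} \| R \|_{2} \, dt \lesssim \epsilon (A^{3/4} B^{1/4} + B) \lesssim \epsilon^{2} (1 + A) = \delta. \qquad \Box$$

\section{Energy Increment}
\noindent The change in $E(v)$ will be controlled by the Morawetz quantity
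\begin{equation}\label{3.1}
D = \sup_{y \in \R} \big\| \partial_{x} \big( v(t,x) \overline{v(t, x + y)} \big) \big\|_{L_{t,x}^{2}([0, T] \times \R)}.
\end{equation}

\begin{theorem}\label{t3.1}
If $\epsilon \leq \epsilon_{\ast}$, then
\begin{equation}\label{3.2}
\sup_{t \in [0, T]} |E(v(t)) - E(v(0))| \lesssim \epsilon^{2} \delta + \epsilon^{3/2} \delta^{1/2} D.
\end{equation}
\end{theorem}

\noindent \emph{Proof:} Let $g = I^{\ast} v$. Since $v_{t} = -i(F(v) - v_{xx} + IR)$,
\begin{equation}\label{3.3}
\frac{d}{dt} E(v) = \re \int v_{t} \, \overline{(F(v) - v_{xx})} \, dx = \im \int (IR) \overline{F(v)} \, dx - \im \int R \, \bar{g}_{xx} \, dx.
\end{equation}

\noindent \textbf{The first term:} By $(\ref{2.4})$, $\| F(v) \|_{2} \leq M a^{4} \lesssim \epsilon^{2}$. By $(\ref{2.2})$ and $(\ref{2.7})$, this term contributes $O(\epsilon^{2} \delta)$.\vspace{5mm}

\noindent \textbf{The second term:} We have $\| g \|_{2} \leq M$ and $\| g_{xx} \|_{2} = \| \partial_{x} I^{\ast} w \|_{2} \leq \epsilon$. Moreover $g_{x} = g - v$ and $g_{xx} = g - u$. Hence $u \bar{g}_{xx} = u \bar{g} - |u|^{2}$ and $\partial_{x} (v \bar{g}) = u \bar{g} - |v|^{2}$, so
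\begin{equation}\label{3.4}
\im (u \bar{g}_{xx}) = \im (u \bar{g}) = \im \partial_{x} (v \bar{g}).
\end{equation}

\noindent Because $W$ is real, $(\ref{2.5})$ gives $\im (R \bar{g}_{xx}) = W \im (u \bar{g}_{xx}) + 2 \rho \rho_{x} \im (w \bar{g}_{xx})$. By $(\ref{2.6})$ and the two expressions in $(\ref{3.4})$,
$$|\im (R \bar{g}_{xx})| \lesssim |w|^{4} |u| |g| + |v|^{2} |w|^{2} |\partial_{x} (v \bar{g})| + |v|^{2} |w| |g_{xx}| |\rho_{x}|.$$

\noindent Integrating in $x$,
\begin{equation}\label{3.5}
\Big| \im \int R \, \bar{g}_{xx} \, dx \Big| \lesssim b^{4} + \epsilon a^{2} b \, \big( \| \partial_{x} (v \bar{g}) \|_{2} + \| \rho_{x} \|_{2} \big).
\end{equation}

\noindent Now $g(t,x) = \int_{0}^{\infty} e^{-y} v(t, x + y) dy$ is an average of translates of $v$. By Minkowski's inequality, the $L_{t,x}^{2}$ norm of $\partial_{x} (v \bar{g})$ is at most $D$. So is that of $\rho_{x}$, by taking $y = 0$ in $(\ref{3.1})$. Using $a^{2} \lesssim \epsilon^{1/2} a$ and $(\ref{2.7})$, the time integral of $(\ref{3.5})$ is
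$$\lesssim \epsilon^{2} \delta + \epsilon^{3/2} \| a \|_{L^{4}([0,T])} \| b \|_{L^{4}([0,T])} D \lesssim \epsilon^{2} \delta + \epsilon^{3/2} \delta^{1/2} D,$$

\noindent since $\int_{0}^{T} a^{4} dt \int_{0}^{T} b^{4} dt \lesssim \delta^{2}$. $\Box$

\section{Morawetz estimates}
\begin{theorem}\label{t4.1}
If $\epsilon \leq \epsilon_{\ast}$, then
\begin{equation}\label{4.1}
\int_{0}^{T} a^{6} dt \lesssim D^{2} \lesssim \epsilon (1 + \delta).
\end{equation}
\end{theorem}

\noindent \emph{Proof:} The first inequality follows from
$$a^{3} = \sup_{x} \rho^{3/2} \leq \frac{3}{2} \int |v| |\rho_{x}| dx \leq \frac{3}{2} M \| \rho_{x} \|_{2}.$$

\noindent For the second we repeat the computation of \cite{PV}, keeping the forcing term $h = IR$. Let
$$j = \im (\bar{v} v_{x}), \qquad S = 2 |v_{x}|^{2} - \frac{1}{2} \rho_{xx} + \frac{2}{3} \rho^{3}.$$

\noindent Insert the equation for $v$ into $\rho_{t} = 2 \re (\bar{v} v_{t})$ and $j_{t} = 2 \im (\bar{v}_{t} v_{x}) + \partial_{x} \im (\bar{v} v_{t})$. This gives the local mass and momentum laws
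\begin{equation}\label{4.2}
\aligned
\rho_{t} + 2 j_{x} &= 2 \im (\bar{v} h), \\
j_{t} + S_{x} &= 2 \re (\bar{h} w) - \partial_{x} \re (\bar{v} h).
\endaligned
\end{equation}

\noindent Fix $y$, and write $\tilde{f}(t,x) = f(t, x + y)$ for any function $f$. The translates also satisfy $(\ref{4.2})$. Define
$$Q(t) = \iint_{x > x'} \big[ j(t,x) \tilde{\rho}(t,x') - \rho(t,x) \tilde{j}(t,x') \big] dx dx'.$$

\noindent Since $\| \rho \|_{1} \leq M^{2}$ and $\| j \|_{1} \leq M \epsilon$, we have $|Q| \leq 2 M^{3} \epsilon$. Differentiate $Q$ using $(\ref{4.2})$. Each spatial derivative integrates to a term on the diagonal $x = x'$, and we obtain
\begin{equation}\label{4.3}
Q'(t) = \int (S \tilde{\rho} + \rho \tilde{S} - 4 j \tilde{j}) dx + \mathcal{E}(t),
\end{equation}

\noindent where $\mathcal{E}$ collects the terms containing $h$ or $\tilde{h}$. By $(\ref{2.2})$ and $(\ref{2.4})$,
\begin{equation}\label{4.4}
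|\mathcal{E}| \lesssim \| j \|_{1} \| v h \|_{1} + \| \rho \|_{1} \| w h \|_{1} + \| \rho \|_{\infty} \| v h \|_{1} \lesssim \epsilon \| R \|_{2}.
\end{equation}

\noindent In the main term of $(\ref{4.3})$, discard the nonnegative quantity $\frac{2}{3} (\rho^{3} \tilde{\rho} + \rho \tilde{\rho}^{3})$ and integrate $\rho_{xx}$ and $\tilde{\rho}_{xx}$ by parts. What remains is
$$\int \big( 2 |v_{x}|^{2} \tilde{\rho} + 2 \rho |\tilde{v}_{x}|^{2} + \rho_{x} \tilde{\rho}_{x} - 4 j \tilde{j} \big) dx = 2 \int |\partial_{x} (v \overline{\tilde{v}})|^{2} dx,$$

\noindent where the equality follows by expanding the square and using $\bar{v} v_{x} = \frac{1}{2} \rho_{x} + i j$. Integrating $(\ref{4.3})$ in time and applying $(\ref{2.7})$,
$$\int_{0}^{T} \int |\partial_{x} (v \overline{\tilde{v}})|^{2} dx dt \lesssim \epsilon + \epsilon \int_{0}^{T} \| R \|_{2} \, dt \lesssim \epsilon (1 + \delta),$$

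\noindent uniformly in $y$. $\Box$

\section{Proof of Theorem \ref{t1.1}}
\noindent For $N > 0$, and with the unitary Fourier transform, let
$$K_{N}(f) = \Big( \int \frac{\xi^{2}}{N^{2} + \xi^{2}} |\hat{f}(\xi)|^{2} d\xi \Big)^{1/2}.$$

\noindent Note that $K_{1}(u(t)) = \| w(t) \|_{2}$.

\begin{lemma}\label{l5.1}
There are constants $c, C_{0} > 0$, depending only on $M$, such that every smooth solution with $\| u_{0} \|_{2} \leq M$ and $(1 + N^{2} T) K_{N}(u_{0})^{8} \leq c$ satisfies
\begin{equation}\label{5.1}
\sup_{t \in [0, T]} K_{N}(u(t)) \leq C_{0} K_{N}(u_{0}).
\end{equation}
\end{lemma}

\noindent \emph{Proof:} The function $N^{-1/2} u(t/N^{2}, x/N)$ solves $(\ref{1.1})$ on $[0, N^{2} T]$ and has the same $L^{2}$ norm as $u$. Its value of $K_{1}$ at time $N^{2} t$ is $K_{N}(u(t))$. We may therefore take $N = 1$. Let $\epsilon_{0} = \| w(0) \|_{2}$, which is positive unless $u \equiv 0$.\vspace{5mm}

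\noindent Suppose first that $(1 + T) \epsilon^{8} \leq \eta$, where $\eta = \eta(M) \leq \epsilon_{\ast}^{8}$ is small. By H{\"o}lder's inequality in time and Theorem \ref{t4.1},
$$\delta \leq \epsilon^{2} + \epsilon^{2} T^{1/3} \Big( \int_{0}^{T} a^{6} dt \Big)^{2/3} \lesssim \epsilon^{2} + (T \epsilon^{8})^{1/3} (1 + \delta)^{2/3} \lesssim \eta^{1/4} (1 + \delta).$$

\noindent As $\delta$ is finite, it follows that $\delta \lesssim \eta^{1/4}$, and then $D \lesssim \epsilon^{1/2}$. By Theorem \ref{t3.1}, the energy increment is $O(\eta^{1/8} \epsilon^{2})$. Fix $\eta$ so that it is at most $\frac{1}{4} \epsilon^{2}$. By $(\ref{2.4})$ at time zero, $\| v(0) \|_{6}^{6} \leq M^{4} \epsilon_{0}^{2}$. Therefore
$$\frac{1}{2} \epsilon^{2} \leq \sup_{t \in [0, T]} E(v(t)) \leq \frac{1}{2} (1 + M^{4}) \epsilon_{0}^{2} + \frac{1}{4} \epsilon^{2},$$

\noindent that is, $\epsilon \leq C_{0} \epsilon_{0}$ with $C_{0}^{2} = 2 (1 + M^{4})$.\vspace{5mm}

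\noindent Now take $c = \eta (2 C_{0})^{-8}$, and let $\epsilon(\tau) = \sup_{[0, \tau]} \| w \|_{2}$ for $\tau \leq T$. The argument above, applied on $[0, \tau]$, shows that $\epsilon(\tau) \leq 2 C_{0} \epsilon_{0}$ implies $\epsilon(\tau) \leq C_{0} \epsilon_{0}$. Since $\epsilon(\tau)$ is continuous and $\epsilon(0) = \epsilon_{0}$, this proves $(\ref{5.1})$. $\Box$\vspace{5mm}

\noindent \emph{Proof of Theorem \ref{t1.1}:} For $s \geq 1$, the assertions follow from Theorem \ref{t2.1} and the conservation laws. Let $\frac{1}{4} < s < 1$, and allow constants to depend on $s$ and on an upper bound for $\| u_{0} \|_{H^{s}}$. The inequality $\frac{r}{1 + r} \leq r^{s}$, $r \geq 0$, and Fubini's theorem give
\begin{equation}\label{5.2}
K_{N}(f) \leq N^{-s} \| f \|_{\dot{H}^{s}}, \qquad \int_{0}^{\infty} K_{N}(f)^{2} N^{2s - 1} dN = c_{s} \| f \|_{\dot{H}^{s}}^{2},
\end{equation}

\noindent where $c_{s} = \int_{0}^{\infty} \frac{r^{2s - 1}}{1 + r^{2}} dr < \infty$.\vspace{5mm}

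\noindent Let $u$ be smooth. For $N \geq 1$ we have $(1 + N^{2} T) K_{N}(u_{0})^{8} \lesssim (1 + T) N^{2 - 8s}$. Thus, for a large enough constant $C_{1} \geq 1$, $(\ref{5.1})$ holds whenever
$$N \geq N_{0} = C_{1} (1 + T)^{\frac{1}{8s - 2}}.$$

\noindent For $N \leq N_{0}$ and $t \in [0, T]$ we use instead
$$K_{N}(u(t)) \leq \| u_{0} \|_{2}, \qquad K_{N}(u(t)) \leq \frac{N_{0}}{N} K_{N_{0}}(u(t)) \lesssim \frac{N_{0}^{1 - s}}{N}.$$

\noindent Inserting these bounds in $(\ref{5.2})$,
$$\aligned
\| u(t) \|_{\dot{H}^{s}}^{2} &\lesssim \int_{0}^{N_{0}} \min \Big( 1, \frac{N_{0}^{1 - s}}{N} \Big)^{2} N^{2s - 1} dN + \int_{N_{0}}^{\infty} K_{N}(u_{0})^{2} N^{2s - 1} dN \\
&\lesssim N_{0}^{2s(1 - s)} + \| u_{0} \|_{\dot{H}^{s}}^{2}.
\endaligned$$

\noindent Together with conservation of the $L^{2}$ norm, this is $(\ref{1.3})$ for smooth solutions.\vspace{5mm}

\noindent Finally, approximate an arbitrary $u_{0} \in H^{s}$ by smooth data. By the continuous dependence in Theorem \ref{t2.1}, $(\ref{1.3})$ holds for every $T < T_{\ast}$, with a constant independent of $T$. The $H^{s}$ norm therefore cannot blow up in finite time, so $T_{\ast} = \infty$. Negative times follow from the symmetry $u(t,x) \mapsto \overline{u(-t,x)}$. $\Box$

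\end{document}
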